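\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A Direct Proof of Scattering for Defocusing gBO]{A Direct Proof of Scattering for the Defocusing Generalized Benjamin-Ono Equation in the Energy Space $H^{\frac12}(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Kwon proved by concentration compactness that finite energy solutions of the defocusing generalized Benjamin-Ono equation with even $k>4$ scatter. We give a short direct proof of their theorem. We localize Tao's monotonicity formula so that every error is a small multiple of a Strichartz norm, and we obtain the local smoothing estimate for large solutions from the flux of energy through a point. Together these give a global spacetime bound which is polynomial in the mass and energy. No profile decomposition, perturbation theory, or minimal counterexample is needed.
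\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns real-valued solutions of the \emph{defocusing generalized Benjamin-Ono equation}
\begin{equation}\tag{gBO}\label{gBO}
\partial_tu+\HH\partial_{xx}u+\partial_x(u^{k+1})=0,\qquad u(0,x)=u_0(x),
\end{equation}
on the line. Throughout, $k>4$ is an even integer. The Hilbert transform $\HH$ has symbol $-i\operatorname{sgn}\xi$, so that $D\coloneqq\HH\partial_x$ has symbol $|\xi|$. The scaling $u\mapsto\lambda^{1/k}u(\lambda^2t,\lambda x)$ preserves the equation and the $\dot H^{s_k}$ norm of the data, where $s_k=\frac12-\frac1k$. Smooth solutions conserve the \emph{mass} and the \emph{energy}
\[
M(u)\coloneqq\int u^2\,dx,\qquad E(u)\coloneqq\int\Big[\frac12uDu+\frac{u^{k+2}}{k+2}\Big]dx,
\]
which together control the $H^{\frac12}$ norm.

Local well-posedness for large data was proved in $H^s$, $s>\frac32$, by I\'orio \cite{Iorio}, and in the energy space by Molinet and Ribaud \cite{MR}. The critical regularity was reached by Burq and Planchon \cite{BP} for the quintic nonlinearity and by Vento \cite{Vento} for all higher powers. Let $V(t)=e^{-t\HH\partial_{xx}}$. An \emph{$H^s$ solution} on an interval $I\ni0$ is a function which belongs to
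\[
Z^s_J\coloneqq C_JH^s\cap X^s_J\cap L^k_xL^\infty_J
\]
for each compact interval $J\subseteq I$ (see Notations) and satisfies
\[
u(t)=V(t)u_0-\int_0^tV(t-t')\partial_x(u^{k+1})(t')\,dt'.
\]
The following is the only result on the nonlinear equation that we quote.

\begin{thm}[Local theory, {\cite[Theorem 2.2]{Vento}}]\label{thm:LWP}
Let $s\ge s_k$ and $u_*\in H^s$. There are $T,r>0$, depending on $s$ and $u_*$, such that each $u_0$ with $\|u_0-u_*\|_{H^s}<r$ gives rise to a unique $H^s$ solution $u$ on $[-T,T]$. The map $u_0\mapsto u$ is Lipschitz from this ball to $Z^s_{[-T,T]}$.
\end{thm}

The long-time behavior of large solutions was determined by Kim and Kwon \cite[Theorem 1.3]{KK}. Our purpose is to give a simpler proof of their theorem, in the following quantitative form.

\begin{thm}[Scattering for defocusing gBO]\label{thm:main}
Let $k>4$ be even. Every $H^{\frac12}$ solution of \eqref{gBO} extends to a global one, and there are $u_\pm\in H^{\frac12}$ with
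\[
\lim_{t\to\pm\infty}\|u(t)-V(t)u_\pm\|_{H^{\frac12}}=0.
\]
Moreover, there is a constant $C=C(k)$ such that
\begin{equation}\label{eq:main}
\|u\|_{\dot X^{s_k}_t}+\|u\|_{L^k_xL^\infty_t}\le C\big(1+M(u)+E(u)\big)^C.
\end{equation}
\end{thm}

In \cite{KK} the right side of \eqref{eq:main} is an unspecified function of $M(u)+E(u)$. The proof there follows the compactness method of Kenig and Merle \cite{KM}. It develops a subcritical local theory, linear and nonlinear profile decompositions, and two perturbation lemmas in order to construct a critical element. This element is then excluded by a monotonicity formula of the type found by Tao \cite{Tao} for the generalized KdV equation. Dodson \cite{DodsonKdV} and Farah, Linares, Pastor and Visciglia \cite{FLPV} had proved scattering for that equation along the same lines. Recently Campos, Linares and Santos \cite{CLS} treated the dispersion $D^\alpha\partial_x$ with $1<\alpha\le2$, again through a critical element.

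Dodson and Murphy \cite{DM} replaced concentration compactness by an interaction Morawetz estimate for the nonlinear Schr\"odinger equation in dimensions $d\ge3$. Our aim is similar, but the mechanism has to be different, since the dispersive decay $|t|^{-1/2}$ on the line is not integrable.

\subsection*{Outline of the Proof and Ideas}

Put
\[
\Theta\coloneqq\iint|u|^{k+1}dx\,dt,\quad W\coloneqq\int\|u(t)\|_{L^\infty}^4dt,\quad\Lambda(t)\coloneqq\sup_{x\in\R}\Big(\int_x^{x+1}u^{k+2}(t,y)\,dy\Big)^2.
\]
For smooth solutions on any compact time interval, and for all $R\ge1$ and $0<\epsilon\le1$, we prove
\begin{equation}\label{eq:three}
\int\Lambda\,dt\lesssim R+R^{-\frac12}W,\qquad W\lesssim1+\Theta,\qquad\Theta\lesssim\epsilon^\beta W+\epsilon^{-1}\int\Lambda\,dt.
\end{equation}
Here $\beta=\beta(k)>0$, and the constants depend only on $k$, the mass and the energy. Taking $\epsilon$ small and then $R$ large gives $\Theta\lesssim1$, from which the theorem follows. The third inequality is elementary, so the work lies in the first two.

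The first inequality comes from the mass-energy interaction functional of \cite{Tao,DodsonKdV,KK}, with two changes. We form the densities from $z=u+i\HH u$, which solves a forced Schr\"odinger equation. The terms produced by the linear flow then have a favorable sign, as in the interaction Morawetz identities of \cite{CKSTT,CGT,PV}. We also take the Fej\'er kernel as the derivative of the weight. Commutators with $\HH$ are then replaced by products of two functions of positive frequency, which this weight hardly sees. Every error contains the nonlinearity, and so can be bounded by $W$. The idea of absorbing Morawetz errors through Strichartz bounds goes back to \cite{CKSTT,DodsonNLS}.

For the second inequality we exploit the fact that, at the regularity $H^{\frac12}$, the nonlinear estimate is just H\"older's inequality:
\begin{equation}\label{eq:holder}
\|\partial_x(u^{k+1})\|_{L^1_xL^2_t}\le(k+1)\|u\|_{L^k_xL^\infty_t}^k\|u_x\|_{L^\infty_xL^2_t}.
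\end{equation}
The known obstacle is that $\|u\|_{L^k_xL^\infty_t}$ is not small on short intervals. We do not need it to be small. When $\Theta$ is small, we bound $\|u_x\|_{L^\infty_xL^2_t}$ by the conserved quantities, using Kato's method \cite{Kato} on the energy of the harmonic extension of $u$. We bound $\|u\|_{L^k_xL^\infty_t}$ by comparison with the initial value, as in \cite{BP,Vento}. Extension to the half-plane, and the role of the convexity inequality of \cite{CC} in Tao's formula, appear in the rigidity argument of \cite{CLS}.

\subsection*{Notations}

For a solution $u$ we write
\[
f\coloneqq u^{k+1},\qquad A\coloneqq1+M(u)+E(u).
\]
Conservation of mass and energy gives $\|u(t)\|_{H^{1/2}}\le A$, and hence $\|u(t)\|_{L^q}\lesssim_qA$ for $2\le q<\infty$. Constants may always depend on $k$. The notation $X\lesssim_AY$ means $X\le CA^CY$ with $C=C(k)$.

We use $\widehat h(\xi)=\int h(x)e^{-ix\xi}dx$. The operators $Q_j$ and $P_{\le N}$ are smooth projections to the frequencies $|\xi|\sim2^j$ and $|\xi|\lesssim N$. In a mixed norm, the subscript $I$ indicates the time interval, and the subscript $t$ means $I=\R$. Following \cite{Vento,KK}, for $0\le\theta\le1$ we put
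\[
\|u\|_{\dot{\mathcal S}^{s,\theta}_I}^2\coloneqq\sum_{j\in\mathbb Z}\Big(2^{j(s+\frac{3\theta-1}4)}\|Q_ju\|_{L_x^{4/(1-\theta)}L_I^{2/\theta}}\Big)^2.
\]
Then $\dot X^s_I\coloneqq\dot{\mathcal S}^{s,\theta_0}_I\cap\dot{\mathcal S}^{s,1}_I$ for a fixed small $\theta_0>0$, and $X^s_I\coloneqq\dot X^0_I\cap\dot X^s_I$.

A solution is \emph{smooth} if it is an $H^s$ solution for every $s\ge\frac12$. By the equation, it is then a $C^\infty$ function of $t$ with values in every $H^s$.

\subsection*{Organization of the Paper}

The three inequalities in \eqref{eq:three} are proved in Sections \ref{sec:mono}, \ref{sec:WP} and \ref{sec:scat}, respectively. Section \ref{sec:scat} also completes the proof of Theorem \ref{thm:main}.

\section{Monotonicity Formula}\label{sec:mono}

This section is devoted to the following estimate, which requires no compactness or spatial decay of the solution.

\begin{prop}[Localized monotonicity formula]\label{prop:mono}
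Let $u$ be a smooth solution on a compact interval $I$. For every $R\ge1$,
\[
\int_I\Lambda(t)\,dt\lesssim_AR+R^{-\frac12}\|u\|_{L^4_IL^\infty_x}^4.
\]
\end{prop}

\subsection{Local Conservation Laws}

Set
\[
v\coloneqq\HH u,\qquad z\coloneqq u+iv,\qquad g\coloneqq f+i\HH f.
\]
The Fourier transforms of $z$ and $g$ are supported in $[0,\infty)$. We have $v_x=Du$ and $Dz=-iz_x$, and \eqref{gBO} becomes
\[
z_t=iz_{xx}-g_x.
\]
Define the densities
\[
\rho\coloneqq\tfrac12|z|^2,\qquad p\coloneqq\tfrac12\Re(\bar zDz)=\tfrac12\Im(\bar zz_x),\qquad e\coloneqq\tfrac12p+\tfrac1{k+2}u^{k+2},
\]
so that $\int\rho=M(u)$ and $\int e=E(u)$, and the currents
\begin{align*}
j&\coloneqq2p+\tfrac{2(k+1)}{k+2}u^{k+2},\\
\kappa&\coloneqq\tfrac12|z_x|^2+\tfrac32fDu+\tfrac12f^2-\tfrac14\rho_{xx}-\tfrac12(vf)_x.
\end{align*}
All these functions are integrable in $x$, together with their derivatives.

\begin{lem}[Local conservation laws]\label{lem:laws}
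We have
\[
\rho_t+j_x=\Re(zg_x),\qquad e_t+\kappa_x=\tfrac14\Im(z_xg_x-zg_{xx}).
\]
\end{lem}

\begin{proof}
The equation for $z$ gives
\[
\rho_t=-2p_x-\Re(\bar zg_x),\qquad p_t=\big(\tfrac12\rho_{xx}-|z_x|^2\big)_x+\tfrac12\Im(\bar z_xg_x-\bar zg_{xx}).
\]
Since $\bar z=2u-z$, we have $\Re(\bar zg_x)=2uf_x-\Re(zg_x)$. The first identity follows, because $uf_x=\frac{k+1}{k+2}(u^{k+2})_x$. Since $\bar z=z-2iv$, we have
\[
\Im(\bar z_xg_x-\bar zg_{xx})=\Im(z_xg_x-zg_{xx})+2(vf_{xx}-v_xf_x).
\]
Also $\frac1{k+2}(u^{k+2})_t=-fv_{xx}-ff_x$. The second identity now follows from
\[
\tfrac12(vf_{xx}-v_xf_x)-fv_{xx}=\tfrac12(vf)_{xx}-\tfrac32(fv_x)_x.\qedhere
\]
\end{proof}

The right sides in Lemma \ref{lem:laws} contain no complex conjugates. This makes them small when tested against slowly varying functions.

\begin{lem}[Products of positive frequencies]\label{lem:positive}
Let $R\ge1$, and let $b\in L^\infty$ have Fourier support in $[-\frac1R,\frac1R]$. For $m,n\in\{0,1,2\}$,
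\[
\Big|\int b\,\partial_x^mz\,\partial_x^ng\Big|\lesssim_AR^{-m-n-\frac12}\|b\|_{L^\infty}\|f\|_{L^1},\qquad
\Big|\int b\,g^2\Big|\lesssim_AR^{-1}\|b\|_{L^\infty}\|f\|_{L^1}.
\]
\end{lem}

\begin{proof}
Let $\Pi$ be the sharp Fourier projection to $[0,\frac2R]$, and let $h_1,h_2\in L^2$ have Fourier support in $[0,\infty)$. The integrable function $h_1h_2-\Pi h_1\,\Pi h_2$ has Fourier support in $[\frac2R,\infty)$, so its integral against $b$ vanishes. Hence
\[
\Big|\int bh_1h_2\Big|\le\|b\|_{L^\infty}\|\Pi h_1\|_{L^2}\|\Pi h_2\|_{L^2}.
\]
Now $\|\Pi\partial_x^mz\|_{L^2}\lesssim R^{-m}A$. Since $|\widehat g|\le2\|f\|_{L^1}$, we also have $\|\Pi\partial_x^ng\|_{L^2}\lesssim R^{-n-\frac12}\|f\|_{L^1}$. Finally, $\|f\|_{L^1}\lesssim_A1$.
\end{proof}

\subsection{Localized Interaction Functional}

The Fej\'er kernel $\phi(x)=\big(\frac{\sin(x/2)}{x/2}\big)^2$ has Fourier transform $2\pi(1-|\xi|)_+$. Let
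\[
\Phi(x)\coloneqq\int_0^x\phi(y/R)\,dy,\qquad\langle h_1,h_2\rangle\coloneqq\iint\Phi'(x-y)h_1(x)h_2(y)\,dx\,dy.
\]
The function $\Phi$ is odd and has Fourier support in $[-\frac1R,\frac1R]$. Its derivative is nonnegative, has nonnegative Fourier transform, and is at least $\frac12$ on $[-1,1]$. Moreover,
\begin{equation}\label{eq:weight}
\|\Phi\|_{L^\infty}\lesssim R,\qquad\|\Phi'\|_{L^\infty}\le1,\qquad\|\Phi''\|_{L^\infty}+\|D\Phi'\|_{L^\infty}\lesssim R^{-1}.
\end{equation}

Multiplication by $b\in W^{1,\infty}$ is bounded on $L^2$ and on $H^1$, hence on $H^{\frac12}$. So, as in \cite{KK}, $|\int bp|\le\|bz\|_{H^{1/2}}\|z\|_{H^{1/2}}\lesssim_A\|b\|_{W^{1,\infty}}$. The functions $\rho$, $u^{k+2}$ and $zg$ have $L^1$ norm $\lesssim_A1$. Therefore
\begin{equation}\label{eq:conv}
\|\Phi*h\|_{L^\infty}\lesssim_AR\quad\text{and}\quad\|\Phi'*h\|_{L^\infty}\lesssim_A1\qquad\text{for }h\in\{\rho,\,p,\,u^{k+2},\,zg\}.
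\end{equation}
Each of these convolutions can serve as $b$ in Lemma \ref{lem:positive}.

\begin{proof}[Proof of Proposition \ref{prop:mono}]
Consider
\[
\mathcal M(t)\coloneqq\iint\Phi(y-x)\rho(t,x)e(t,y)\,dx\,dy.
\]
By \eqref{eq:conv}, $|\mathcal M(t)|\lesssim_AR$. Let $\mathcal E$ denote any quantity with $|\mathcal E|\lesssim_AR^{-\frac12}\|u(t)\|_{L^\infty}^4$. It suffices to show that
\begin{equation}\label{eq:goal}
\mathcal M'(t)\ge\mu^2\langle u^{k+2},u^{k+2}\rangle+\mathcal E,\qquad\mu\coloneqq\frac{k-1}{2(k+2)},
\end{equation}
since $\langle u^{k+2},u^{k+2}\rangle\ge\frac12\Lambda(t)$. To recognize error terms, we note that $k-3\ge2$ and H\"older's inequality give
\begin{equation}\label{eq:L1}
\|f\|_{L^1}+\|uf\|_{L^1}+\|vf\|_{L^1}\lesssim_A\|u\|_{L^\infty}^4.
\end{equation}

We differentiate $\mathcal M$ using Lemma \ref{lem:laws}. The right sides in that lemma are integrated against $-\Phi*e$ and $\Phi*\rho$. By Lemma \ref{lem:positive} and \eqref{eq:conv}, their contributions are $\lesssim_AR\cdot R^{-\frac32}\|f\|_{L^1}$. Integrating the other terms by parts, we get
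\begin{equation}\label{eq:derivative}
\mathcal M'(t)=\langle\rho,\kappa\rangle-\langle j,e\rangle+\mathcal E.
\end{equation}

We next complete a square. Let $\lambda\coloneqq\frac{k+3}{2(k+2)}\le\frac9{16}$ and $\sigma_0\coloneqq p+\lambda u^{k+2}$. Then $j=2(\sigma_0+\mu u^{k+2})$ and $e=\frac12(\sigma_0-\mu u^{k+2})$. As the form $\langle\cdot,\cdot\rangle$ is symmetric,
\begin{equation}\label{eq:je}
\langle j,e\rangle=\langle\sigma_0,\sigma_0\rangle-\mu^2\langle u^{k+2},u^{k+2}\rangle.
\end{equation}
Put
\[
\tau\coloneqq\tfrac12|Dz+\lambda g|^2,\qquad\sigma\coloneqq\tfrac12\Re\big(\bar z(Dz+\lambda g)\big)=\sigma_0-\tfrac\lambda2\Re(zg).
\]
Since $\sigma^2\le\rho\tau$ pointwise, we have $2\sigma(x)\sigma(y)\le\rho(x)\tau(y)+\rho(y)\tau(x)$. Integrating against $\Phi'(x-y)\ge0$ gives
\begin{equation}\label{eq:CS}
\langle\rho,\tau\rangle\ge\langle\sigma,\sigma\rangle=\langle\sigma_0,\sigma_0\rangle-\tfrac\lambda2\langle\sigma+\sigma_0,\Re(zg)\rangle=\langle\sigma_0,\sigma_0\rangle+\mathcal E,
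\end{equation}
where the last step uses Lemma \ref{lem:positive} and \eqref{eq:conv}.

By \eqref{eq:derivative}--\eqref{eq:CS}, it remains to prove $\langle\rho,\kappa-\tau\rangle\ge\mathcal E$. From the identities $\Re(\overline{Dz}\,g)=2fDu-\Re(gDz)$ and $|g|^2=2f^2-\Re(g^2)$ we obtain
\begin{align*}
\kappa-\tau={}&\big(\tfrac12-\lambda^2\big)f^2-\tfrac14\rho_{xx}+\big(\tfrac32-2\lambda\big)fDu\\
&-\tfrac12(vf)_x+\Re\big(\lambda gDz+\tfrac{\lambda^2}2g^2\big).
\end{align*}
The coefficients $\frac12-\lambda^2$ and $\frac32-2\lambda$ are positive. We pair each of the five terms with $\rho$.

The first pairing is clearly nonnegative. So is the second, because
\[
-\langle\rho,\rho_{xx}\rangle=\frac1{2\pi}\int\widehat{\Phi'}(\xi)\,\xi^2|\widehat\rho(\xi)|^2d\xi\ge0.
\]
For the third, recall that
\[
Dh(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{h(x)-h(y)}{(x-y)^2}\,dy.
\]
The function $G(a)=\frac{a^{k+2}}{k+2}$ is convex, so $G'(a)(a-a')\ge G(a)-G(a')$. This gives the pointwise inequality $fDu\ge D(G(u))$ of \cite{CC}. Since $\Phi'*\rho\ge0$, we conclude from \eqref{eq:weight} and \eqref{eq:L1} that
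\[
\langle\rho,fDu\rangle\ge\int(D\Phi'*\rho)\,G(u)\,dx=\mathcal E.
\]
For the fourth, $\langle\rho,(vf)_x\rangle=-\int(\Phi''*\rho)\,vf\,dx=\mathcal E$ for the same reason. The fifth pairing is $\mathcal E$ by Lemma \ref{lem:positive}. This proves \eqref{eq:goal}.
\end{proof}

\section{Well-posedness Theory}\label{sec:WP}

In this section we show that $\Theta$ controls the other spacetime norms of a solution, on intervals of any length. For an interval $I$, define
\begin{gather*}
\Theta(I)\coloneqq\|f\|_{L^1_IL^1_x},\qquad K(I)\coloneqq\|u_x\|_{L^\infty_xL^2_I},\\
Y(I)\coloneqq\big(\Theta(I)^2+\|f_x\|_{L^1_xL^2_I}^2\big)^{\frac12}.
\end{gather*}
For a smooth solution and compact $I$ these are finite; for $Y(I)$, use \eqref{eq:holder}.

\begin{prop}[Conditional spacetime bounds]\label{prop:cond}
Let $u$ be a smooth solution on a compact interval $I$. Then
\[
\|u\|_{L^4_IL^\infty_x}^4+\|u\|_{L^k_xL^\infty_I}+K(I)\lesssim_A1+\Theta(I).
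\]
\end{prop}

We first explain why it is enough to consider smooth solutions and collect the linear estimates. We then treat the two factors in \eqref{eq:holder} in turn.

\subsection{Approximation by Smooth Solutions}

We use the standard observation that a Lipschitz flow which commutes with translations propagates regularity.

\begin{lem}\label{lem:approx}
An $H^{\frac12}$ solution on a compact interval $I$ is a limit in $Z^{\frac12}_I$ of smooth solutions on $I$. In particular, it conserves mass and energy.
\end{lem}

\begin{proof}
Let $u$ be an $H^s$ solution on $I$, with $s\ge\frac12$. Its orbit is compact in $H^s$, so the time of existence and the Lipschitz constant in Theorem \ref{thm:LWP} can be taken uniform near the orbit. After finitely many applications of that theorem, we see that the solution map is defined and Lipschitz from an $H^s$ neighborhood of $u_0$ to $Z^s_I$.

Suppose also that $u_0\in H^\infty$. Comparing $u$ with its spatial translates, we get
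\[
\|u(\cdot,\cdot+h)-u\|_{Z^s_I}\lesssim_{u,s}\|u_0(\cdot+h)-u_0\|_{H^s}\lesssim_{u,s}|h|
\]
for small $h$. Hence $u_x\in L^\infty_IH^s\cap X^s_I$ by Fatou's lemma. By Bernstein's inequality and interpolation, $u\in C_IH^{s+\frac12}\cap X^{s+\frac12}_I$, so $u$ is an $H^{s+\frac12}$ solution on $I$. By induction, $u$ is smooth.

The lemma follows by approximating the data in $H^{\frac12}$ by $H^\infty$ functions.
\end{proof}

\subsection{Linear Estimates}

We need the classical Strichartz, local smoothing and maximal function estimates (see \cite{KPV} and \cite[Section 3.1]{Vento}):
\begin{align}
\|V(t)\varphi\|_{L^4_tL^\infty_x}+\|D^{\frac12}V(t)\varphi\|_{L^\infty_xL^2_t}&\lesssim\|\varphi\|_{L^2},\label{eq:lin1}\\
\|V(t)\varphi\|_{L^q_xL^\infty_t}&\lesssim_q\|\varphi\|_{\dot H^{\frac12-\frac1q}},\qquad4\le q<\infty.\label{eq:lin2}
\end{align}
Let $u$ be an $H^{\frac12}$ solution and put $\psi(t)\coloneqq V(-t)u(t)$. Then
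\begin{equation}\label{eq:increment}
\|\psi(t')-\psi(t)\|_{H^{\frac12}}=\Big\|\int_t^{t'}V(-s)f_x(s)\,ds\Big\|_{H^{\frac12}}\lesssim Y([t,t']).
\end{equation}
Indeed, for $|\xi|>1$ we use the dual of the smoothing estimate in \eqref{eq:lin1}, and for $|\xi|\le1$ we use $|\widehat f|\le\|f\|_{L^1}$.

The next lemma transfers linear estimates to $u$. It is a form of the Christ-Kiselev lemma \cite{CK} (see also \cite{BP,KT}), and we include the usual proof.

\begin{lem}\label{lem:transfer}
Let $u$ be an $H^{\frac12}$ solution on a compact interval $I$ with $Y(I)<\infty$. Let $\mathcal X$ be $L^4_IL^\infty_x$, or $L^q_xL^\infty_I$ with $4\le q<\infty$. If $T$ is a bounded Fourier multiplier such that $\|TV(t)\varphi\|_{\mathcal X}\le C_0\|\varphi\|_{H^{1/2}}$ for all $\varphi$, then
\[
\|Tu\|_{\mathcal X}\lesssim C_0\big(A+Y(I)\big).
\]
\end{lem}

\begin{proof}
Let $t_0=\min I$. The function $\omega(t)\coloneqq Y([t_0,t])^2$ is continuous and nondecreasing. Minkowski's inequality gives $Y([t,t'])^2\le\omega(t')-\omega(t)$ for $t<t'$. Choose nested partitions of $I$ into $2^n$ intervals, $n\ge0$, on each of which $\omega$ increases by $2^{-n}Y(I)^2$. Let $\psi_n$ be the step function that agrees with $\psi$ at the left endpoints of the $n$th partition.

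Then $\psi_0=\psi(t_0)$, and $\psi_n\to\psi$ uniformly in $H^{\frac12}$ by \eqref{eq:increment}. The difference $\psi_{n+1}-\psi_n$ has $2^{n+1}$ steps, each of $H^{\frac12}$ norm $\lesssim2^{-n/2}Y(I)$. Functions $h_i$ with disjoint time supports satisfy $\|\sum h_i\|_{\mathcal X}^4\le\sum\|h_i\|_{\mathcal X}^4$. Therefore
\[
\|TV(t)(\psi_{n+1}-\psi_n)(t)\|_{\mathcal X}\lesssim C_0\,2^{n/4}\,2^{-n/2}\,Y(I),
\]
and we can sum in $n$.
\end{proof}

\subsection{Local Smoothing from the Energy Flux}

The next estimate is the substitute for the gauge transform. It relies on the positivity of the energy.

\begin{lem}[Local smoothing]\label{lem:smoothing}
For a smooth solution on a compact interval $I$,
\[
K(I)\lesssim A+\|u\|_{L^{2k}_xL^\infty_I}^{2k}\|f\|_{L^2_IL^1_x}.
\]
\end{lem}

\begin{proof}
Let $U=e^{-yD}u$ and $F=e^{-yD}f$ be the harmonic extensions to the half-plane $y>0$. Then $-U_y|_{y=0}=Du$ and $\iint|\nabla U|^2=\int uDu$. With $w\coloneqq Du+f$, the equation gives $u_t=-w_x$ and $U_t=U_{xy}-F_x$. For $a\in\R$, the energy to the right of $a$ is
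\[
E_a(t)\coloneqq\frac12\int_a^\infty\!\!\int_0^\infty|\nabla U|^2\,dy\,dx+\int_a^\infty\frac{u^{k+2}}{k+2}\,dx.
\]
Note that $0\le E_a(t)\le E(u)$. Both $U_t$ and $\nabla U$ belong to $H^1$ of the half-plane, so we may apply Green's formula on the quadrant. This yields
\begin{align*}
E_a'(t)&=\int_a^\infty wu_t\,dx-\int_0^\infty(U_tU_x)(t,a,y)\,dy\\
&=\frac12w(t,a)^2+\frac12u_x(t,a)^2+\int_0^\infty(U_xF_x)(t,a,y)\,dy.
\end{align*}
We discard $w^2$, integrate over $I$, and take the supremum over $a$. Writing $K=K(I)$, we find
\[
K^2\le2E(u)+2\int_0^\infty\|U_x(y)\|_{L^\infty_xL^2_I}\|F_x(y)\|_{L^\infty_xL^2_I}\,dy.
\]

Let $\mathcal P_y$ be the Poisson kernel. From $U_x=\mathcal P_y*u_x$ we get $\|U_x(y)\|_{L^\infty_xL^2_I}\le K$. From $F_x=\mathcal P_y*f_x=\mathcal P_y'*f$ we get
\[
\|F_x(y)\|_{L^\infty_xL^2_I}\lesssim\min\big\{y^{-\frac12}\|f_x\|_{L^2_IL^2_x},\ y^{-2}\|f\|_{L^2_IL^1_x}\big\}.
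\]
Also $\|f_x\|_{L^2_IL^2_x}\lesssim BK$, where $B\coloneqq\|u\|^k_{L^{2k}_xL^\infty_I}$. Splitting the integral at $y=\delta$, we obtain
\[
K^2\le2E(u)+C\delta^{\frac12}BK^2+C\delta^{-1}K\|f\|_{L^2_IL^1_x}.
\]
Now choose $\delta=(2CB)^{-2}$ and absorb the middle term.
\end{proof}

\subsection{The Maximal Function and Proof of Proposition \ref{prop:cond}}

We turn to the other factor in \eqref{eq:holder}.

\begin{lem}[Maximal function]\label{lem:maximal}
Let $u$ be a smooth solution on a compact interval $I$, and put $S\coloneqq A+Y(I)$. Then
\[
\|u\|_{L^k_xL^\infty_I}\lesssim A+S^3\Theta(I)^\gamma,\qquad\gamma\coloneqq\frac{k-4}{k(k-3)}\in\big(0,\tfrac12\big).
\]
\end{lem}

\begin{proof}
Let $N=S^k$ and $\tilde u=P_{\le N}u$. By \eqref{eq:lin2} and Lemma \ref{lem:transfer},
\[
\|u-\tilde u\|_{L^k_xL^\infty_I}\lesssim N^{-\frac1k}S=1,\qquad\|\tilde u\|_{L^4_xL^\infty_I}\lesssim S.
\]
Fix $t_0\in I$ and set
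\[
h(x)\coloneqq\sup_{t\in I}|\tilde u(t,x)|-|\tilde u(t_0,x)|\ge0.
\]
Since $\|\tilde u(t_0)\|_{L^k}\lesssim A$, it suffices to estimate $\|h\|_{L^k}$.

We already know that $\|h\|_{L^4}\lesssim S$. On the other hand,
\[
h^{k+1}\le\sup_{t\in I}|\tilde u(t)|^{k+1}-|\tilde u(t_0)|^{k+1}\le(k+1)\int_I|\tilde u|^k|\tilde u_t|\,dt.
\]
By the equation and Bernstein's inequality,
\[
\|\tilde u_t\|_{L^{k+1}}\lesssim N^2\big(\|u\|_{L^{k+1}}+\|f\|_{L^1}\big)\lesssim N^2A^k\|u\|_{L^{k+1}}.
\]
H\"older's inequality now gives $\|h\|_{L^{k+1}}^{k+1}\lesssim S^{3k}\Theta(I)$. Interpolating between $L^4$ and $L^{k+1}$, we conclude that $\|h\|_{L^k}\lesssim S^3\Theta(I)^\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cond}]
Let $J\subseteq I$ be a compact interval and put $S(J)\coloneqq A+Y(J)$. Suppose for the moment that
\begin{equation}\label{eq:bootstrap}
S(J)^{3k}\Theta(J)^\gamma\le1.
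\end{equation}
Then $\Theta(J)\le1$. Lemma \ref{lem:transfer} gives $\|u\|_{L^{2k}_xL^\infty_J}\lesssim S(J)$, and we have $\|f\|_{L^2_JL^1_x}^2\lesssim A^{k+1}\Theta(J)$. So Lemmas \ref{lem:smoothing} and \ref{lem:maximal} yield
\begin{equation}\label{eq:local}
K(J)+\|u\|_{L^k_xL^\infty_J}\lesssim A+S(J)^{3k}\Theta(J)^\gamma\lesssim A.
\end{equation}
By \eqref{eq:holder}, it follows that $S(J)\le C_1A^{k+1}$ for some $C_1=C_1(k)\ge1$.

Now let $\eta\coloneqq(2C_1A^{k+1})^{-3k/\gamma}$, and assume only that $J=[t_0,t_1]$ satisfies $\Theta(J)\le\eta$. The function $t\mapsto S([t_0,t])$ is continuous on $J$ and equals $A$ at $t_0$. Whenever it is at most $2C_1A^{k+1}$, condition \eqref{eq:bootstrap} holds on $[t_0,t]$, and so it is at most $C_1A^{k+1}$. By continuity, $S(J)\le C_1A^{k+1}$, and \eqref{eq:local} holds. Lemma \ref{lem:transfer} also gives $\|u\|_{L^4_JL^\infty_x}\lesssim A^{k+1}$.

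Finally, divide $I$ into at most $1+\Theta(I)/\eta$ such intervals and add the estimates.
\end{proof}

\section{Global Bounds and Scattering}\label{sec:scat}

We now combine Propositions \ref{prop:mono} and \ref{prop:cond}, and then pass to the energy space.

\subsection{A Priori Estimate}

The link between the two propositions is a quantitative form of the vanishing lemma of Lions \cite{Lions}.

\begin{lem}\label{lem:lions}
Let $\beta\coloneqq\frac{k-5}{4(k+2)}>0$. At each time, and for every $0<\epsilon\le1$,
\[
\|f\|_{L^1}\lesssim_A\epsilon^\beta\|u\|_{L^\infty}^4+\epsilon^{-1}\Lambda.
\]
\end{lem}

\begin{proof}
If $\Lambda>\epsilon$, this follows from $\|f\|_{L^1}\lesssim_A1$. Suppose that $\Lambda\le\epsilon$. Let $q\coloneqq k-3>2$ and $\delta\coloneqq\epsilon^{1/4}$, and let $u_\delta(x)$ be the average of $u$ over $[x,x+\delta]$. By Sobolev embedding and Plancherel's theorem,
\[
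\|u-u_\delta\|_{L^q}\lesssim\|u-u_\delta\|_{\dot H^{\frac12-\frac1q}}\lesssim\delta^{\frac1q}A.
\]
By Jensen's inequality, $\|u_\delta\|_{L^\infty}^{k+2}\le\delta^{-1}\Lambda^{\frac12}\le\epsilon^{\frac14}$. Hence
\[
\|u_\delta\|_{L^q}^q\le\|u\|_{L^2}^2\|u_\delta\|_{L^\infty}^{q-2}\le A^2\epsilon^\beta.
\]
As $\beta<\frac14$, we obtain $\|u\|_{L^q}^q\lesssim_A\epsilon^\beta$. It remains to note that $\|f\|_{L^1}\le\|u\|_{L^\infty}^4\|u\|_{L^q}^q$.
\end{proof}

\begin{prop}[Global spacetime bound]\label{prop:global}
Let $u$ be an $H^{\frac12}$ solution on a compact interval $I$. Then
\[
\|u\|_{L^k_xL^\infty_I}+K(I)+Y(I)\lesssim_A1.
\]
\end{prop}

\begin{proof}
Assume first that $u$ is smooth, and put $W=\|u\|_{L^4_IL^\infty_x}^4$. We integrate Lemma \ref{lem:lions} over $I$, apply Proposition \ref{prop:mono} with $R=\epsilon^{-4}$, and then apply Proposition \ref{prop:cond}. This gives
\[
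\Theta(I)\lesssim_A\epsilon^\beta W+\epsilon^{-1}\big(R+R^{-\frac12}W\big)\lesssim_A\epsilon^{-5}+\epsilon^\beta\big(1+\Theta(I)\big).
\]
The implicit constant has the form $CA^C$, and $\Theta(I)$ is finite. Choosing $\epsilon^\beta=(2CA^C)^{-1}$, we obtain $\Theta(I)\lesssim_A1$. By Proposition \ref{prop:cond},
\begin{equation}\label{eq:apriori}
\Theta(I)+\|u\|_{L^k_xL^\infty_I}+K(I)\lesssim_A1.
\end{equation}

For a general $H^{\frac12}$ solution, take the approximations from Lemma \ref{lem:approx}. Their masses and energies converge, and so do the first two terms in \eqref{eq:apriori}. The third term is lower semicontinuous, since $L^\infty_xL^2_I$ is the dual of $L^1_xL^2_I$. Thus \eqref{eq:apriori} holds for $u$. In particular, $u(t)\in H^1_{\mathrm{loc}}$ for almost every $t$, so $f_x=(k+1)u^ku_x$. The bound for $Y(I)$ now follows from \eqref{eq:holder}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

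Extend $u$ to its maximal interval of existence $(T_-,T_+)$. The bound in Proposition \ref{prop:global} does not depend on $I$, so it holds on $(T_-,T_+)$ by monotone convergence. By dominated convergence, $Y([t,T_+))\to0$ as $t\uparrow T_+$. Hence, by \eqref{eq:increment}, $V(-t)u(t)$ converges in $H^{\frac12}$ to some $u_+$.

If $T_+$ were finite, $u(t)$ would converge to $u_*=V(T_+)u_+$, and Theorem \ref{thm:LWP} would continue $u$ beyond $T_+$. So $T_+=+\infty$, and $u$ scatters forward in time. The same argument applies to negative times.

It remains to bound the $\dot X^{s_k}_t$ norm. We claim that
\begin{equation}\label{eq:dyadic}
2^{-\frac j4}\|Q_ju\|_{L^4_xL^\infty_t}+2^{\frac j2}\|Q_ju\|_{L^\infty_xL^2_t}\lesssim_A\min\{1,2^{-\frac j2}\},\qquad j\in\mathbb Z.
\end{equation}
For the first term, apply \eqref{eq:lin2} and Lemma \ref{lem:transfer} with $T=Q_j$ on arbitrary compact intervals. For the second term with $j\ge0$, use $\|Q_ju\|_{L^\infty_xL^2_t}\lesssim2^{-j}K(\R)$. For $j<0$, Duhamel's formula, Minkowski's inequality, \eqref{eq:lin1} and Bernstein's inequality give
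\[
2^{\frac j2}\|Q_ju\|_{L^\infty_xL^2_t}\lesssim\|u_0\|_{L^2}+\|Q_jf_x\|_{L^1_tL^2_x}\lesssim A+\Theta(\R).
\]
This proves \eqref{eq:dyadic}. By H\"older's inequality and $0<s_k<\frac12$, we conclude that
\[
\|u\|_{\dot{\mathcal S}^{s_k,\theta}_t}^2\lesssim_A\sum_{j\in\mathbb Z}2^{2js_k}\min\{1,2^{-j}\}\lesssim1
\]
for every $\theta\in[0,1]$. Together with Proposition \ref{prop:global}, this gives \eqref{eq:main}. \qed

\begin{rem}
The assumption $k>4$ is used to make $\gamma$ positive in Lemma \ref{lem:maximal}, and to have enough powers of $u$ in \eqref{eq:L1} and Lemma \ref{lem:lions}. As in \cite{KK}, the case $k=4$ is not covered.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BP} N. Burq and F. Planchon, \emph{Smoothing and dispersive estimates for 1D Schr\"odinger equations with BV coefficients and applications}, J. Funct. Anal. \textbf{236} (2006), 265--298.

\bibitem{CLS} L. Campos, F. Linares, and T. S. R. Santos, \emph{Large data scattering for the defocusing $k$-dispersion generalized Benjamin-Ono equation in the energy space}, preprint (2026), arXiv:2606.06463.

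\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{CGT} J. Colliander, M. Grillakis, and N. Tzirakis, \emph{Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. \textbf{62} (2009), 920--968.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. \textbf{57} (2004), 987--1014.

\bibitem{CC} A. C\'ordoba and D. C\'ordoba, \emph{A maximum principle applied to quasi-geostrophic equations}, Comm. Math. Phys. \textbf{249} (2004), 511--528.

\bibitem{DodsonNLS} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$}, J. Amer. Math. Soc. \textbf{25} (2012), 429--463.

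\bibitem{DodsonKdV} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, mass-critical generalized KdV equation}, Ann. PDE \textbf{3} (2017), Art. 5.

\bibitem{DM} B. Dodson and J. Murphy, \emph{A new proof of scattering below the ground state for the non-radial focusing NLS}, Math. Res. Lett. \textbf{25} (2018), 1805--1825.

\bibitem{FLPV} L. G. Farah, F. Linares, A. Pastor, and N. Visciglia, \emph{Large data scattering for the defocusing supercritical generalized KdV equation}, Comm. Partial Differential Equations \textbf{43} (2018), 118--157.

\bibitem{Iorio} R. J. I\'orio, Jr., \emph{On the Cauchy problem for the Benjamin-Ono equation}, Comm. Partial Differential Equations \textbf{11} (1986), 1031--1081.

\bibitem{Kato} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg-de Vries equation}, Studies in Applied Mathematics, Adv. Math. Suppl. Stud. 8, Academic Press, 1983, 93--128.

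\bibitem{KM} C. E. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. \textbf{166} (2006), 645--675.

\bibitem{KPV} C. E. Kenig, G. Ponce, and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{KK} K. Kim and S. Kwon, \emph{Scattering for defocusing generalized Benjamin-Ono equation in the energy space $H^{\frac12}(\R)$}, Trans. Amer. Math. Soc. \textbf{372} (2019), 5011--5067. Numbering as in arXiv:1801.06612.

\bibitem{KT} H. Koch and D. Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. \textbf{58} (2005), 217--284.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 223--283.

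\bibitem{MR} L. Molinet and F. Ribaud, \emph{Well-posedness results for the generalized Benjamin-Ono equation with arbitrary large initial data}, Int. Math. Res. Not. (2004), no. 70, 3757--3795.

\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 261--290.

\bibitem{Tao} T. Tao, \emph{Two remarks on the generalised Korteweg-de Vries equation}, Discrete Contin. Dyn. Syst. \textbf{18} (2007), 1--14.

\bibitem{Vento} S. Vento, \emph{Well-posedness for the generalized Benjamin-Ono equations with arbitrary large initial data in the critical space}, Int. Math. Res. Not. (2010), no. 2, 297--319. Numbering as in arXiv:0807.2193.

\end{thebibliography}

\end{document}
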